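# Compact Collusion-Resistant Secure Key Leasing from Minimal Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure key leasing, the holder of a quantum key can prove that it has given the key up. Kitagawa, Morimae and Yamakawa (Eurocrypt 2025) achieved this with classical certificates from minimal assumptions, for a single leased key. We extend their results on encryption and pseudorandom functions to coalitions, while keeping ciphertexts and all quantum resources small.

- Any public key encryption scheme yields a leasing scheme secure against $q$ colluding lessees. Its ciphertexts consist of a number of base ciphertexts that is independent of $q$. The number of qubits in a key and the sizes of certificates and verification keys are also independent of $q$. The remaining classical data grow linearly in $q$.
- Any identity-based encryption scheme yields a leasing scheme with no preset collusion bound, a fixed public key and a fixed ciphertext size. The lessor is stateful, and the classical part of the $j$-th key grows linearly in $j$.
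- One-way functions yield a leasable pseudorandom function with the same key sizes as in the first item.

The adversary may request keys adaptively, submit certificates repeatedly, and learn each verification key as soon as the corresponding certificate is accepted. Our main tool is a deletion theorem for superpositions of fingerprinted keys. It needs codewords of length linear in $q$, whereas fingerprinting codes need quadratic length. Linear length is necessary for constructions of this form.

## 1 Introduction

### 1.1 Backgrounds

**Secure key leasing.** A lessor gives a quantum key to a lessee, who later turns it into a deletion certificate. If the certificate is accepted, the lessee has lost the use of the key, although the public key has not changed [AKN+23, APV23].

Kitagawa, Morimae and Yamakawa [KMY25] obtained classical certificates from minimal assumptions. They built public key encryption with secure key leasing (PKE-SKL) from any PKE, and pseudorandom functions with secure key leasing (PRF-SKL) from any one-way function (OWF). Their schemes resist *verification key revealing attacks* (VRA), in which the deletion verification key leaks after revocation.

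**More than one key.** These theorems allow one lease in the lifetime of a public key. A coalition that holds many keys can read classical secrets out of them with almost no disturbance [KNP25a]. There are two known remedies.

The first is to run $q$ independent instances and encrypt to all of them. This multiplies the ciphertext length by $q$. It does not apply to PRFs, where all lessees must compute the same function.

The second is to assume more. Kitagawa, Nishimaki and Pappu [KNP25a] achieve unbounded collusion resistance from learning with errors (LWE) with quantum revocation. For classical certificates they use multi-input attribute-based encryption (MI-ABE) of polynomial arity. In [KNP25b] they construct bounded collusion-resistant PRF-SKL from LWE with subexponential modulus.

We ask whether the assumptions of [KMY25] already give collusion resistance with short ciphertexts and small quantum keys.

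### 1.2 Our Results

We show that they do. Table 1 compares our encryption schemes (Theorems 7.1 and 7.2) with earlier ones.

**Table 1: Comparison of PKE-SKL.** Sizes omit factors $\mathrm{poly}(\lambda,\log q)$, and $j$ is the serial number of a key.

| Reference | Keys | Revocation | Ciphertext | Qubits per key | Classical part of key | Public key | Assumption |
|---|---|---|---|---|---|---|---|
| [KMY25] | 1 | Classical | 1 | 1 | 1 | 1 | PKE |
| $q$ copies of [KMY25] | $q$ | Classical | $q$ | 1 | 1 | $q$ | PKE |
| [KNP25a] | Unbounded | Quantum | 1 | 1 | 1 | 1 | LWE |
| [KNP25a] | Unbounded | Classical | 1 | 1 | 1 | 1 | MI-ABE |
| Theorem 7.1 | $q$ | Classical | 1 | 1 | $q$ | $q$ | PKE |
| Theorem 7.2 | Unbounded | Classical | 1 | 1 | $j$ | 1 | IBE |

Theorem 8.1 gives PRF-SKL from OWFs, with $\mathrm{poly}(\lambda)$ qubits and $q\cdot\mathrm{poly}(\lambda)$ classical bits per key. All three theorems use only polynomial hardness, in the plain model.

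The price of short ciphertexts is a classical table attached to each key. A decryption reads only $2\lambda$ entries of it. Proposition 9.1 shows that linear growth is unavoidable in a class of schemes that contains ours and those of [KMY25]. It is not a lower bound for all black-box constructions.

**On security definitions.** Each verification key leaks as soon as its own certificate is accepted, even while other keys are outstanding. Failed certificates carry no penalty. For $q=1$, our definitions imply the IND-VRA and PR-VRA notions of [KMY25]. Theorems 7.1 and 8.1 therefore contain their results on encryption and PRFs.

### 1.3 More on Related Works

**Other leasing schemes.** For signatures, [KNP25b] upgrades any single-key scheme to unbounded collusion resistance, so we do not treat them. Çakan et al. [CGK+25] obtain collusion resistance with a classical lessor from functional encryption and LWE. From PKE, they obtain security against a bounded number of identical copies of a key, which is a different goal from ours. Kalai, Khurana and Raizes [KKR26] replace quantum revocation by classical interaction. Our certificates are single messages. We know of no earlier scheme from generic PKE whose ciphertexts stay short as the collusion bound grows.

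Classical lessors [KLYY25], error tolerance [XT26] and keys that survive malformed ciphertexts [KNSY26] are separate directions that we do not address.

**Sources of our techniques.** Several ingredients come from earlier work.

- Two keys per column, with random columns chosen for each ciphertext, is the traitor tracing layout of [BN08, BP08].
- Hidden column biases are due to Tardos [Tar03]. The derivative identity in our proof is a form of the fingerprinting lemma (see [DSS+15]).
- Two-term superpositions of marked keys, and the use of quantum tokens to handle a verification oracle, appear in [KNP25b].
- Our masking of the verification key borrows from BB84 oblivious transfer [BBCS91].
- Running one instance for each power of two follows [AMVY21, GGLW22].

The new ingredients are the deletion theorem (Theorem 5.1) and the compiler that makes verification keys harmless (Theorem 6.1).

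## 2 Technical Overview

**Columns and biases.** The lessor prepares many *columns*. Column $c$ has two base keys and a secret bias $p_c$. A *codeword* selects, in each column, key 1 with probability $p_c$ and key 0 otherwise. About half of the columns are *fixed*, meaning that $p_c\in\{0,1\}$. In such a column one base key is never given to anyone.

A ciphertext splits the message into $\lambda$ shares. Each share is encrypted under both keys of a random column. In a fixed column, the proof can alter the plaintext under the unused key. As in [KMY25], breaking the scheme then amounts to learning which key the lessees hold. It therefore suffices to hide the parity of $p_c$ over the selected fixed columns.

**Keeping the quantum part small.** We divide the columns into $\lambda^2$ blocks. For each block, a lessee receives two independent codewords with their keys, encrypted under short labels $\kappa_0$ and $\kappa_1$. Its quantum state for the block is only $|0,\kappa_0\rangle\pm|1,\kappa_1\rangle$.

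**Why deletion works.** To distinguish bias 0 from bias 1, the coalition's answer must vary with the bias somewhere in between. The derivative with respect to the bias is a correlation between the answer and the code bits. Within one branch of a superposition, the other codeword is computationally hidden. We use this to rewrite the correlation in terms of how much the coalition's state depends on the branches. Parseval's identity bounds that dependence.

Averaging over the $M$ columns of a block leaves the operator norm of a random $M\times q$ matrix. This norm is $O(\sqrt M)$ once $M\ge q$, so linear length suffices. Fingerprinting codes need length $\Omega(q^2)$ [Tar03] because they must accuse an individual. We only need some certificate to fail.

**Leaking verification keys.** The natural verification key contains $\kappa_0\oplus\kappa_1$, and revealing it would invalidate this argument. However, verification is an affine test. We split the test into masked shares and let the lessee unlock one share per certificate bit by measuring a BB84 state. After acceptance, the resulting verification key reveals nothing about the test.

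## 3 Preliminaries

**Notations and conventions.** The security parameter is $\lambda$, and $[n]=\{1,\dots,n\}$. Adversaries are non-uniform quantum polynomial-time (QPT) algorithms unless stated otherwise. We use non-uniformity to fix worst-case indices in sums and hybrids. The collusion bound $q$ is polynomially bounded. We analyze real-valued probabilities exactly. Implementing them to $\lambda$ bits changes all experiments negligibly.

**Certified deletion of BB84 states.** For $a,\theta\in\{0,1\}^\nu$, let $|a^\theta\rangle=\bigotimes_i H^{\theta[i]}|a[i]\rangle$. Let $a|_{\theta=\beta}$ be $a$ with every position $i$ such that $\theta[i]\ne\beta$ set to zero.

**Theorem 3.1** ([BSS21, Proposition 4], in the form stated in [KMY25]). *There is a constant $\gamma>0$ such that the following holds for large $\nu$ and each $\beta\in\{0,1\}$. An unbounded adversary receives $|a^\theta\rangle$ for uniform $a,\theta$ and outputs $y$. It then receives $\theta$ and $a|_{\theta=\beta}$, and outputs $y'$. The probability that $y|_{\theta=\beta}=a|_{\theta=\beta}$ and $y'|_{\theta=1-\beta}=a|_{\theta=1-\beta}$ is at most $2^{-\gamma\nu}$.*

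The cited statement has $\beta=1$. The case $\beta=0$ follows by applying $H$ to every qubit.

**Lemma 3.2** (Leftover hashing [TSSR11, KRS09]). *Consider a possibly subnormalized state with a classical register $X$ and quantum side information, from which $X$ can be guessed with probability at most $\epsilon$. Let $f$ be a fresh random affine map with $l$ output bits. Given $f$ and the side information, replacing $f(X)$ by a uniform string changes the state by at most $\sqrt{2^l\epsilon}$ in trace distance.*

**Lemma 3.3.** *Let $Z$ be an $M\times q$ matrix with $q\le M$, whose entries are independent, have mean zero and lie in $[-1,1]$. Then $\Pr[\|Z\|>8\sqrt M]\le 2e^{-3M}$.*

*Proof.* Take $1/4$-nets of the two unit spheres, each of size at most $9^M$. Then $\|Z\|\le2\max|u^\top Zv|$ over the nets [Ver18, Section 4.4]. Hoeffding's inequality gives $\Pr[|u^\top Zv|>4\sqrt M]\le2e^{-8M}$ for each pair. Apply a union bound. ∎

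### 3.1 Classical Cryptographic Primitives

All primitives are secure against QPT adversaries.

- $\mathsf{SKE}$ is a perfectly correct IND-CPA secret key encryption scheme with uniform $\lambda$-bit keys. It exists if OWFs do, and hence if PKE or IBE does.
- Identity-based encryption (IBE) is *selectively secure* if encryptions under a target identity are indistinguishable given keys for other identities, when the target is chosen before setup.
- A *two-key equivocal PRF* has algorithms $\mathsf{TE.KG}(1^\lambda,\tilde s)\to(\mathsf{key}_0,\mathsf{key}_1)$ and $\mathsf{TE.Eval}(\mathsf{key},s)\in\{0,1\}$, where $s,\tilde s\in\{0,1\}^\lambda$. The two keys give different values at $\tilde s$ and equal values elsewhere. *Differing point hiding* says that, for any $b,\tilde s,\tilde s'$, the distributions of $\mathsf{key}_b$ generated from $\tilde s$ and from $\tilde s'$ are computationally indistinguishable. OWFs imply this primitive [HJO+16, KMY25].

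## 4 Cryptographic Primitives with Collusion-Resistant Key Leasing

A leasing scheme has the following algorithms.

- $\mathsf{Setup}(1^\lambda,1^q)$ outputs a master secret key $\mathsf{msk}$ and, for encryption, a public key $\mathsf{ek}$.
- $\mathsf{KG}(\mathsf{msk})$ outputs a quantum key and a classical verification key $\mathsf{dvk}$.
- $\mathsf{Del}$ turns a key into a classical certificate.
- $\mathsf{DelVrfy}(\mathsf{dvk},\cdot)$ classically accepts or rejects a certificate.

PKE-SKL also has a classical $\mathsf{Enc}(\mathsf{ek},\mathsf m)$ and a quantum $\mathsf{Dec}$. PRF-SKL also has a classical $\mathsf{Eval}(\mathsf{msk},s)\in\{0,1\}$ and a quantum $\mathsf{LEval}$, which uses a leased key.

For each fixed message or input, a leased key must give the correct value with overwhelming probability. Keys are then reusable, by gentle measurement. Honest certificates must be accepted.

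**Definition 4.1 ($q$-VRA security).** Consider the following experiment with a bit $\mathsf{coin}$.

1. The challenger runs $\mathsf{Setup}$ and sends $\mathsf{ek}$, if there is one, to $\mathcal A$.
2. $\mathcal A$ makes queries of two kinds, in any order.
   - It may request a fresh key, at most $q$ times.
   - It may submit a certificate for any issued key $j$ that is not yet revoked. If the certificate is rejected, $\mathcal A$ receives $\bot$. Otherwise key $j$ is revoked and $\mathcal A$ receives $\mathsf{dvk}_j$.
3. $\mathcal A$ asks for the challenge. If some issued key is not revoked, the experiment outputs 0. Otherwise:
   - For PKE-SKL, $\mathcal A$ chooses $\mathsf m_0,\mathsf m_1$ and receives $\mathsf{Enc}(\mathsf{ek},\mathsf m_{\mathsf{coin}})$.
   - For PRF-SKL, it receives a uniform input $s$, together with $\mathsf{Eval}(\mathsf{msk},s)$ if $\mathsf{coin}=0$ and a uniform bit otherwise.
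4. The experiment outputs $\mathcal A$'s guess $\mathsf{coin}'$.

The scheme is secure if, for every QPT $\mathcal A$, the probability of output 1 depends only negligibly on $\mathsf{coin}$.

**Definition 4.2 (Basic security).** Replace Step 2 as follows. $\mathcal A$ receives all $q$ keys at once and submits one certificate for each, all together. If any is rejected, the experiment outputs 0. No verification key is revealed.

In the *unbounded* versions, $\mathsf{Setup}$ receives no bound, $\mathsf{KG}$ may keep classical state, and $\mathcal A$ may obtain any polynomial number of keys. In the basic version it announces this number first.

**Remark 4.3.** Choose $\mathsf{coin}$ uniformly. Let $Y=0$ if the experiment stops before the challenge, and let $Y=(-1)^{\mathsf{coin}\oplus\mathsf{coin}'}$ otherwise. Then the advantage equals $|\mathbb E[Y]|$.

## 5 Certified Deletion of Fingerprinted Keys

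### 5.1 Construction

Put $M=q+\lambda$ and $T=\log^2\lambda$. A *column* is a triple $c=(g,h,i)\in[\lambda]\times[\lambda]\times[M]$. Its *group* is $g$ and its *block* is $(g,h)$. Each column carries two *payloads* $\mathsf{sk}_{c,0},\mathsf{sk}_{c,1}$. All payloads have the same length.

$\mathsf{Bias}(1^\lambda,1^q)$: Treat each column $c$ independently.

- With probability $1/2$, the column is *fixed* and $p_c\gets\{0,1\}$.
- Otherwise it is *free*, and $p_c=1/(1+e^{-u})$ for a uniform $u\in[-T,T]$.

$\mathsf{Lease}((p_c)_c,(\mathsf{sk}_{c,z})_{c,z})$: For each block $(g,h)$, do the following with fresh randomness.

- Sample labels $\kappa_0,\kappa_1\gets\{0,1\}^\lambda$ and a phase $x\gets\{0,1\}$. Put $v(b)=(b,\kappa_b)$ and prepare
$$\tfrac1{\sqrt2}\big(|v(0)\rangle+(-1)^x|v(1)\rangle\big).$$
- For each $b\in\{0,1\}$ and each column $c=(g,h,i)$, sample a *code bit* $z$ with $\Pr[z=1]=p_c$. Compute $C_{c,b}\gets\mathsf{SKE.Enc}(\kappa_b,(z,\mathsf{sk}_{c,z}))$.

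The key consists of the $\lambda^2$ states and the table $(C_{c,b})_{c,b}$. The verification key lists $x$ and $v(0)\oplus v(1)$ for every block.

$\mathsf{Del}$: Measure every qubit in the Hadamard basis. This gives a string $d\in\{0,1\}^{\lambda+1}$ for each block.

$\mathsf{DelVrfy}$: Accept if $d\cdot(v(0)\oplus v(1))=x$ in every block.

**Deletion verification correctness.** The amplitude of $d$ is proportional to $1+(-1)^{x\oplus d\cdot(v(0)\oplus v(1))}$. Honest certificates are therefore always accepted.

**Reading a column.** Let $G$ be an efficient function. To *read column $c$ with $G$*, apply
$$|b,\kappa\rangle|y\rangle\mapsto|b,\kappa\rangle\,|y\oplus G(\mathsf{SKE.Dec}(\kappa,C_{c,b}))\rangle$$
to the state of the block of $c$ and a zero register, and measure that register. If $G(0,\mathsf{sk}_{c,0})=G(1,\mathsf{sk}_{c,1})$, the outcome is this common value and the key is unchanged.

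### 5.2 Security

**Theorem 5.1.** *Consider the following game.*

1. *$\mathcal A$ chooses all payloads.*
2. *The challenger runs $\mathsf{Bias}$ once and $\mathsf{Lease}$ $q$ times, and sends the $q$ keys.*
3. *$\mathcal A$ sends $q$ certificates. If any is rejected, the game outputs $Y=0$.*
4. *The challenger selects a uniform column $c_g$ in each group $g$. It sends $(c_g)_g$ and $E=\{g:c_g\text{ is fixed}\}$.*
5. *$\mathcal A$ outputs a bit $a$. The game outputs $Y=(-1)^{a\oplus\mathsf{par}}$, where $\mathsf{par}=\bigoplus_{g\in E}p_{c_g}$.*

*For every QPT $\mathcal A$, $|\mathbb E[Y]|$ is negligible.*

*Proof.* We show that, for every constant $k$,
$$|\mathbb E[Y]|\le(20T/\sqrt\lambda)^k+\mathrm{negl}(\lambda).\tag{1}$$
Since $T=\log^2\lambda$, this proves the theorem.

A *site* is a triple $\sigma=(j,g,h)$, naming block $(g,h)$ of key $j$. We index labels, phases and certificate strings by sites. We write $z_{j,c,b}$ for the code bit inside the entry $C_{c,b}$ of key $j$. We write $h_g$ for the second coordinate of $c_g$.

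The set $E$ is a uniform subset of $[\lambda]$, so $|E|\ge k$ except with negligible probability. Condition on any value of $E$ with $|E|\ge k$, and fix $K\subseteq E$ with $|K|=k$. The conditioned game is efficiently samplable: choose the columns $c_g$ first, and then the biases.

**Step 1: From a difference to a derivative.** For $u\in\mathbb R^K$, modify the conditioned game in two ways. For $g\in K$, give column $c_g$ the bias $1/(1+e^{-u_g})$. Take the parity over $E\setminus K$ only. The adversary is still sent $E$. Let $F(u)$ be the expected output.

The biases at $u_g=\pm T$ are within $e^{-T}$ of 0 and 1, and they govern only $2qk$ code bits. Hence
$$\Big|\mathbb E[Y\mid E]-2^{-k}\sum_{s\in\{0,1\}^K}(-1)^{|s|}F\big(T(2s-\mathbf 1)\big)\Big|\le4qk\,e^{-T}.$$
Applying the fundamental theorem of calculus in each coordinate gives
$$|\mathbb E[Y\mid E]|\le T^k|D|+\mathrm{negl}(\lambda),\qquad D=\mathop{\mathbb E}_{u\gets[-T,T]^K}\Big[\Big(\prod_{g\in K}\frac{\partial}{\partial u_g}\Big)F(u)\Big].\tag{2}$$

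Let $\mathsf{Exp}^*$ be the modified game with $u$ uniform in $[-T,T]^K$, and let $Y^*$ be its output. Expectations below refer to $\mathsf{Exp}^*$ and its variants.

The variable $u_g$ affects the game only through the code bits of column $c_g$. Such a bit equals $z$ with probability $e^{u_gz}/(1+e^{u_g})$, whose logarithmic derivative is $z-p_{c_g}$. Put $\xi_{g,j,b}=z_{j,c_g,b}-p_{c_g}$. Then
$$D=\mathbb E\Big[Y^*\prod_{g\in K}\sum_{j\in[q]}\sum_{b\in\{0,1\}}\xi_{g,j,b}\Big].\tag{3}$$

**Step 2: The adversary as a function of the branches.** Let $\omega$ consist of the payloads, biases, labels, code bits and tables. It includes neither the phases nor the selection $\mathbf c=(c_g)_g$.

Fix $\omega$ and purify the adversary. Its computation in Step 3 of the game is an isometry $V$, followed by a measurement of the certificates $d=(d_\sigma)_\sigma$. We may assume that it keeps a copy of $d$ in its workspace. For a vector $\beta$ with one bit per site, write
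$$V\bigotimes_\sigma|v_\sigma(\beta_\sigma)\rangle=\sum_d|d\rangle|\psi_{\beta,d}\rangle,$$
and define
$$|\phi_{\beta,d}\rangle=(-1)^{\sum_\sigma d_\sigma\cdot v_\sigma(\beta_\sigma)}|\psi_{\beta,d}\rangle,\qquad\Phi(\beta)=\sum_d|d\rangle|\phi_{\beta,d}\rangle.$$
Each $\Phi(\beta)$ is a unit vector, and the function $\Phi$ depends only on $\omega$. Expand it over sets $S$ of sites:
$$\Phi(\beta)=\sum_S(-1)^{\sum_{\sigma\in S}\beta_\sigma}\,\widehat\Phi(S).$$
Parseval's identity gives $\sum_S\|\widehat\Phi(S)\|^2=1$.

Given $\omega$ and $\mathbf c$, the expected output after acceptance is described by a Hermitian operator $O$ on the workspace, with $\|O\|\le1$.

For a set $J$ of sites and $\beta\in\{0,1\}^J$, define a variant of $\mathsf{Exp}^*$. Each site $\sigma\in J$ is handed over as the basis state $|v_\sigma(\beta_\sigma)\rangle$, and its certificate is not checked. Let $Y_{J,\beta}$ be the output. The case $J=\emptyset$ is $\mathsf{Exp}^*$ itself.

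**Lemma 5.2.** *We have $\mathbb E[Y_{J,\beta}\mid\omega,\mathbf c]=\langle\Phi_{J,\beta}|O|\Phi_{J,\beta}\rangle$, where*
$$\Phi_{J,\beta}=\sum_{S\subseteq J}(-1)^{\sum_{\sigma\in S}\beta_\sigma}\widehat\Phi(S).$$

*Proof.* Let $n$ be the number of sites outside $J$. For an outcome $d$, exactly one choice of phases on these sites is accepted, namely $x_\sigma=d_\sigma\cdot(v_\sigma(0)\oplus v_\sigma(1))$. This choice has probability $2^{-n}$, and it satisfies
$$(-1)^{x_\sigma b}=(-1)^{d_\sigma\cdot v_\sigma(0)}(-1)^{d_\sigma\cdot v_\sigma(b)}\quad\text{for }b\in\{0,1\}.$$
The unnormalized workspace state is therefore $\pm2^{n/2}\,\mathbb E_{\beta'}|\phi_{\beta',d}\rangle$, where $\beta'$ is a uniform extension of $\beta$ to all sites. Take the expectation of $O$ in this state, multiply by $2^{-n}$ and sum over $d$. The result is the expectation of $O$ in $\mathbb E_{\beta'}\Phi(\beta')=\Phi_{J,\beta}$. ∎

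We encode the relevant Fourier coefficients as a tensor. Let $\mathcal I=\{0\}\cup([q]\times[\lambda])$, and write $e_0$ and $e_{j,h}$ for the standard basis of $\mathbb R^{\mathcal I}$. For $\alpha\in\mathcal I^K$, put
$$\Psi_\alpha=\widehat\Phi\big(\{(j,g,h):g\in K,\ \alpha_g=(j,h)\}\big).$$
Different $\alpha$ give different sets, so $\sum_\alpha\|\Psi_\alpha\|^2\le1$.

For a real symmetric matrix $Q$ on $(\mathbb R^{\mathcal I})^{\otimes K}$ and a Hermitian operator $B$, define
$$\langle Q\rangle_B=\sum_{\alpha,\alpha'}Q_{\alpha\alpha'}\langle\Psi_\alpha|B|\Psi_{\alpha'}\rangle.$$
If $Q\succeq0$, writing $Q$ as a sum of positive semidefinite rank-one matrices shows that
$$|\langle Q\rangle_O|\le\langle Q\rangle_I\le\|Q\|.\tag{4}$$

**Step 3: Using the hidden codewords.** Fix $j_g\in[q]$ and $b_g\in\{0,1\}$ for each $g\in K$. Put
$$\Xi=\prod_{g\in K}\xi_{g,j_g,b_g},\qquad w_g=e_0-(-1)^{b_g}e_{j_g,h_g}.$$
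For $R\subseteq K$, let $Y_R$ be the output of the variant in which, for each $g\in R$, site $(j_g,g,h_g)$ is handed over in branch $1-b_g$. Then $Y_\emptyset=Y^*$. By Lemma 5.2,
$$\mathbb E[Y_R\mid\omega,\mathbf c]=\Big\langle\bigotimes_{g\in K}X_g\Big\rangle_O,\qquad X_g=\begin{cases}w_gw_g^\top&(g\in R),\\ e_0e_0^\top&(g\notin R).\end{cases}\tag{5}$$

**Lemma 5.3.** *If $R\ne\emptyset$, then $|\mathbb E[Y_R\,\Xi]|$ is negligible.*

*Proof.* Take $g\in R$ and $\sigma=(j_g,g,h_g)$. The label $\kappa_{\sigma,b_g}$ occurs neither in the adversary's quantum input nor in any check. It is used only as an encryption key.

Replace the entry $C_{c_g,b_g}$ of key $j_g$ by an encryption of zeros. The variable $Y_R\Xi$ lies in $[-1,1]$ and can be sampled using an encryption oracle for that label. A distinguisher can output 1 with probability $(1+Y_R\Xi)/2$. By IND-CPA security, the replacement changes the expectation negligibly.

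After the replacement, the bit $z_{j_g,c_g,b_g}$ is used only in the factor $\xi_{g,j_g,b_g}$. Given everything else, this factor has mean zero. ∎

By Lemma 5.3, $\mathbb E[Y^*\Xi]$ is negligibly close to $\sum_{R\subseteq K}(-1)^{|R|}\mathbb E[Y_R\Xi]$. Since $\Xi$ is a function of $(\omega,\mathbf c)$, equation (5) shows that this sum equals
$$\mathbb E\Big[\Xi\,\Big\langle\bigotimes_{g\in K}(e_0e_0^\top-w_gw_g^\top)\Big\rangle_O\Big].$$
Now sum over the $(2q)^k$ choices of $(j_g,b_g)_{g\in K}$. There are polynomially many, so (3) becomes
$$D=\mathbb E\Big\langle\bigotimes_{g\in K}Q_g\Big\rangle_O\pm\mathrm{negl}(\lambda),\tag{6}$$
where
$$Q_g=e_0y_{c_g}^\top+y_{c_g}e_0^\top-\sum_{j}(\xi_{g,j,0}+\xi_{g,j,1})\,e_{j,h_g}e_{j,h_g}^\top.$$
Here, for a column $c=(g,h,i)$, we put $y_c=\sum_j(z_{j,c,0}-z_{j,c,1})\,e_{j,h}$.

**Step 4: Averaging over the columns.** Let $\eta=8/\sqrt\lambda$. For $c=(g,h,i)$, define
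$$P_c=\eta\,e_0e_0^\top+\eta^{-1}y_cy_c^\top+2\sum_je_{j,h}e_{j,h}^\top.$$
The matrices $(\eta^{1/2}e_0\pm\eta^{-1/2}y_c)(\eta^{1/2}e_0\pm\eta^{-1/2}y_c)^\top$ are positive semidefinite, and $|\xi_{g,j,b}|\le1$. Hence $Q_g^\pm=(P_{c_g}\pm Q_g)/2\succeq0$.

Expand $\bigotimes_g(Q_g^+-Q_g^-)$ and apply the first inequality of (4) to each term. Since $Q_g^++Q_g^-=P_{c_g}$, we get
$$\Big|\Big\langle\bigotimes_{g\in K}Q_g\Big\rangle_O\Big|\le\Big\langle\bigotimes_{g\in K}P_{c_g}\Big\rangle_I.\tag{7}$$
The right side is nonnegative and does not involve $O$.

In $\mathsf{Exp}^*$, for each $g\in K$, the biases of group $g$ and the column $c_g$ have their original distribution conditioned on $c_g$ being free. Each of these $k$ independent events has probability $1/2$. Removing the conditioning therefore costs at most a factor $2^k$ in the expectation of the right side of (7).

After the conditioning is removed, the columns $(c_g)_{g\in K}$ are uniform and independent of each other and of $\omega$. The vectors $\Psi_\alpha$ depend only on $\omega$. By linearity and (4),
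$$|D|\le2^k\,\mathbb E_\omega\prod_{g\in K}\|\overline P_g\|+\mathrm{negl}(\lambda),\qquad\overline P_g=\frac1{\lambda M}\sum_{h,i}P_{(g,h,i)}.$$

The matrix $\overline P_g$ is block diagonal. Its entry at $e_0$ is $\eta$. For each $h$, its restriction to the span of $e_{1,h},\dots,e_{q,h}$ is
$$\frac{Z_{g,h}^\top Z_{g,h}}{\eta\lambda M}+\frac2\lambda I,$$
where $Z_{g,h}$ is the $M\times q$ matrix with entries $z_{j,(g,h,i),0}-z_{j,(g,h,i),1}$.

Given the biases, Lemma 3.3 applies to each $Z_{g,h}$. So, except with probability $2k\lambda e^{-3M}$, every $g\in K$ satisfies
$$\|\overline P_g\|\le\max\Big\{\eta,\ \frac{64}{\eta\lambda}+\frac2\lambda\Big\}\le\frac{10}{\sqrt\lambda}.$$
The norms are always polynomially bounded, so the exceptional event contributes negligibly. Thus $|D|\le(20/\sqrt\lambda)^k+\mathrm{negl}(\lambda)$. Together with (2), this proves (1). ∎

## 6 From Basic Security to VRA Security

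A scheme has *affine verification* if certificates are vectors $d\in\mathbb F_2^n$, verification keys are pairs $(W,t)\in\mathbb F_2^{r\times n}\times\mathbb F_2^r$, and $d$ is accepted exactly when $Wd=t$. The procedure of Section 5 has this form, with $n=\lambda^2(\lambda+1)$ and $r=\lambda^2$.

**Theorem 6.1.** *Suppose a scheme has basic security, affine verification and perfect deletion correctness. Then it can be made $q$-VRA secure with no further assumption, by changing only $\mathsf{KG}$, $\mathsf{Del}$ and $\mathsf{DelVrfy}$. Each key gains $\mathrm{poly}(\lambda,n,r)$ qubits. Certificates and verification keys have $\mathrm{poly}(\lambda,n,r)$ bits. The same holds in the unbounded setting.*

### 6.1 Construction

Let $\nu=\lceil(4\lambda+r)/\gamma\rceil$, with $\gamma$ from Theorem 3.1. Write $W_\ell$ for column $\ell$ of $W$.

$\mathsf{KG}'$:

- Run $\mathsf{KG}$ to get a key and $(W,t)$.
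- For each $\ell\in[n]$, sample $a_\ell,\theta_\ell\gets\{0,1\}^\nu$ and append the *token* $|a_\ell^{\theta_\ell}\rangle$ to the key.
- Sample uniform $\rho_1,\dots,\rho_n\in\mathbb F_2^r$ with sum $t$.
- For each $\ell$ and $\beta\in\{0,1\}$, sample an affine map $f_{\ell,\beta}:\mathbb F_2^\nu\to\mathbb F_2^{\lambda+r}$ and set
$$\tau_{\ell,\beta}=f_{\ell,\beta}(a_\ell|_{\theta_\ell=\beta})\oplus(0^\lambda,\ \rho_\ell\oplus\beta W_\ell).$$
- Output $\mathsf{dvk}'=(\theta_\ell,f_{\ell,\beta},\tau_{\ell,\beta})_{\ell,\beta}$.

$\mathsf{Del}'$: Run $\mathsf{Del}$ to get $d$. Measure token $\ell$ in the computational basis if $d[\ell]=0$ and in the Hadamard basis otherwise, obtaining $y_\ell$. Output $(d,(y_\ell)_\ell)$.

$\mathsf{DelVrfy}'$: For each $\ell$, compute
$$(\pi_\ell,o_\ell)=\tau_{\ell,d[\ell]}\oplus f_{\ell,d[\ell]}(y_\ell|_{\theta_\ell=d[\ell]}).$$
Accept if every $\pi_\ell=0^\lambda$ and $\bigoplus_\ell o_\ell=0$.

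**Correctness.** Call a submission *well signed* if, for every $\ell$, the string $y_\ell$ agrees with $a_\ell$ on the positions where $\theta_\ell$ equals $d[\ell]$. For such a submission, all $\pi_\ell$ vanish and $\bigoplus_\ell o_\ell=t\oplus Wd$. Honest submissions are well signed.

### 6.2 Security

*Proof of Theorem 6.1.* Let the polynomial $N$ bound the number of $\mathcal A$'s queries. In the unbounded setting, take $q=N$. Fix $\mathsf{coin}$.

$\mathsf{Hyb}_0$: This is the $q$-VRA experiment.

$\mathsf{Hyb}_1$: A submission is accepted exactly when it is well signed and $Wd=t$.

In this hybrid, $\mathcal A$'s view is independent of a key's affine maps until that key is revoked. A submission that is not well signed would thus pass the original check with probability at most $2^{-\lambda}$. The two hybrids differ by at most $N2^{-\lambda}$. From now on, the maps, the $\rho_\ell$ and the $\tau_{\ell,\beta}$ are sampled only when $\mathsf{dvk}'$ is revealed.

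$\mathsf{Hyb}_2$: When a key is revoked with $d$, every $\tau_{\ell,1-d[\ell]}$ is replaced by a uniform string.

We make this change for one key and one index $\ell$ at a time. Consider the subnormalized state of the experiment at the moment this key is revoked. Let $X=a_\ell|_{\theta_\ell=1-d[\ell]}$. The side information is everything else held by $\mathcal A$ and the challenger.

We claim that $X$ can be guessed with probability at most $2N2^{-\gamma\nu}$. Fix the index of the accepted submission and the value $\beta=d[\ell]$. Build an adversary for Theorem 3.1 as follows.

- It plants its challenge state as token $\ell$ and simulates everything else.
- It answers all earlier submissions for this key with $\bot$, and outputs $y_\ell$ from the chosen submission.
- On receiving $\theta_\ell$ and $a_\ell|_{\theta_\ell=\beta}$, it runs the guesser.

Whenever the chosen submission is the accepted one, the earlier answers are correct. So this adversary wins at least as often as the guesser succeeds with that index and that $\beta$. Summing over the $2N$ choices proves the claim.

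By Lemma 3.2, each replacement costs at most $\sqrt{2^{\lambda+r}\cdot2N2^{-\gamma\nu}}$, which is negligible.

In $\mathsf{Hyb}_2$, $\mathsf{dvk}'$ depends on $(W,t)$ only through the vectors $\rho_\ell\oplus d[\ell]W_\ell$. Since $Wd=t$, these are uniform subject to having sum zero. Hence $\mathsf{dvk}'$ can be generated without $(W,t)$.

$\mathsf{Hyb}_3$: The experiment outputs 0 as soon as a well-signed submission has $Wd\ne t$.

This changes the output only if the same key would later be accepted. In that case, $\mathcal A$ makes two well-signed submissions with different $d$ before that key's $\mathsf{dvk}'$ is revealed. For some $\ell$, they contain both $a_\ell|_{\theta_\ell=0}$ and $a_\ell|_{\theta_\ell=1}$. Guess the key, the index $\ell$ and the two submissions, and answer $\bot$ for that key in the meantime. Theorem 3.1 bounds the probability of the event by $qnN^22^{-\gamma\nu}$.

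Finally, we simulate $\mathsf{Hyb}_3$ in the basic experiment. The reduction $\mathcal B$ receives $q$ keys, adds its own tokens, and hands the keys out on request. It accepts the first well-signed submission for each key, records its $d$, and returns a simulated $\mathsf{dvk}'$.

When $\mathcal A$ asks for the challenge, $\mathcal B$ submits the recorded certificates, along with honest certificates for the keys never requested. It then relays the challenge and the guess. If an issued key has no recorded certificate, $\mathcal B$ guesses 0.

If a recorded certificate is invalid, both experiments output 0. Otherwise the simulation is exact. Basic security completes the proof. ∎

## 7 Public Key Encryption with Secure Key Leasing

**Theorem 7.1.** *If IND-CPA secure PKE exists, then $q$-VRA secure PKE-SKL with classical revocation exists for every polynomial $q$, with the following sizes.*

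- *A ciphertext consists of $2\lambda$ base ciphertexts and $\lambda$ column indices.*
- *The public key consists of $2\lambda^2(q+\lambda)$ base public keys.*
- *A leased key has $\mathrm{poly}(\lambda)$ qubits and $q\cdot\mathrm{poly}(\lambda)$ classical bits.*
- *Certificates and verification keys have $\mathrm{poly}(\lambda)$ bits.*

*None of the polynomials $\mathrm{poly}(\lambda)$ depends on $q$.*

By Theorem 6.1, basic security of the following scheme is enough.

### 7.1 Construction

Let $\mathsf{PKE}$ encrypt bit strings of the desired message length.

$\mathsf{Setup}(1^\lambda,1^q)$: Run $\mathsf{Bias}$. Generate $(\mathsf{ek}_{c,z},\mathsf{dk}_{c,z})\gets\mathsf{PKE.KG}(1^\lambda)$ for each column $c$ and bit $z$. The public key lists all $\mathsf{ek}_{c,z}$. The master secret key contains the biases and all $\mathsf{dk}_{c,z}$.

$\mathsf{KG}$: Run $\mathsf{Lease}$ with payloads $\mathsf{dk}_{c,z}$.

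$\mathsf{Enc}(\mathsf{ek},\mathsf m)$: Sample uniform shares $\mathsf r_1,\dots,\mathsf r_\lambda$ whose XOR is $\mathsf m$. For each group $g$, choose a uniform column $c_g$ and compute
$$\mathsf{ct}_{g,z}\gets\mathsf{PKE.Enc}(\mathsf{ek}_{c_g,z},\mathsf r_g)\quad\text{for }z\in\{0,1\}.$$
Output $(c_g,\mathsf{ct}_{g,0},\mathsf{ct}_{g,1})_g$.

$\mathsf{Dec}$: For each $g$, read column $c_g$ with $G(z,\mathsf{dk})=\mathsf{PKE.Dec}(\mathsf{dk},\mathsf{ct}_{g,z})$. Output the XOR of the results.

$\mathsf{Del}$ and $\mathsf{DelVrfy}$ are those of Section 5.

**Decryption correctness.** With overwhelming probability, all $2\lambda$ base ciphertexts decrypt correctly. Each reading then returns $\mathsf r_g$ and leaves the key unchanged.

**Security.**

*Proof of Theorem 7.1.* We use the output $Y$ of Remark 4.3. Let $\delta=\mathsf m_0\oplus\mathsf m_1$. Define $E$ and $\mathsf{par}$ from the challenge columns as in Theorem 5.1.

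$\mathsf{Hyb}_0$: This is the basic experiment with a uniform $\mathsf{coin}$.

$\mathsf{Hyb}_1$: For each $g\in E$, the ciphertext $\mathsf{ct}_{g,1-p_{c_g}}$ encrypts $\mathsf r_g\oplus\delta$.

All code bits of a fixed column $c$ equal $p_c$, so $\mathsf{dk}_{c,1-p_c}$ is never used. A reduction can choose the biases and challenge columns before setup. A hybrid over $g$ and IND-CPA security then show that $\mathbb E[Y]$ changes negligibly.

$\mathsf{Hyb}_2$: The challenger samples a uniform bit $\beta$ and uniform shares $\mathsf r'_g$ of $\mathsf m_\beta$. The ciphertext $\mathsf{ct}_{g,z}$ encrypts $\mathsf r'_g\oplus z\delta$ if $g\in E$, and $\mathsf r'_g$ otherwise. The challenger defines $\mathsf{coin}=\beta\oplus\mathsf{par}$.

This is $\mathsf{Hyb}_1$ after a change of variables. Put $\mathsf r'_g=\mathsf r_g\oplus p_{c_g}\delta$ for $g\in E$, and $\mathsf r'_g=\mathsf r_g$ otherwise. The plaintexts agree, and
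$$\bigoplus_g\mathsf r'_g=\mathsf m_{\mathsf{coin}}\oplus\mathsf{par}\cdot\delta=\mathsf m_{\mathsf{coin}\oplus\mathsf{par}}.$$

We now build an adversary $\mathcal B$ for Theorem 5.1. It generates all base key pairs and submits the decryption keys as payloads. It gives $\mathcal A$ the public key and relays the leased keys and certificates. On receiving $(c_g)_g$ and $E$, it forms the challenge as in $\mathsf{Hyb}_2$, which needs no biases. It outputs $\mathsf{coin}'\oplus\beta$.

Since $\mathsf{coin}'\oplus\beta\oplus\mathsf{par}=\mathsf{coin}'\oplus\mathsf{coin}$, the two games have the same output $Y$. Theorem 5.1 shows that $|\mathbb E[Y]|$ is negligible. ∎

### 7.2 Unbounded Collusion from IBE

**Theorem 7.2.** *If selectively secure IBE exists, then PKE-SKL with classical revocation and unbounded VRA security exists. The public key, ciphertexts, certificates, verification keys and quantum parts of keys have a fixed size $\mathrm{poly}(\lambda)$. The classical part of the $j$-th key has $j\cdot\mathrm{poly}(\lambda)$ bits.*

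*Proof.* The public key is an IBE master public key. For each *level* $t\in\{0,\dots,\lambda\}$, use the scheme of Section 7.1 with $q=2^t$. Replace its base key pair $(c,z)$ by the identity $(t,c,z)$ and the IBE key for that identity.

The lessor issues the $j$-th key at level $t=\lceil\log_2j\rceil$, so level $t$ serves at most $2^t<2j$ keys. It samples and stores the biases and identity keys of a level when that level is first used. A ciphertext contains an independent encryption of the message at every level. The sizes and correctness follow as before.

By Theorem 6.1, it suffices to prove basic security against an adversary that obtains $N$ keys, for a polynomial $N$. Switch the challenge from $\mathsf m_0$ to $\mathsf m_1$ one level at a time. There are two cases.

*No key is issued at level $t$.* No identity key of this level is used. Its challenge identities are random and can be chosen before setup. Selective security, applied to its $2\lambda$ ciphertexts in turn, justifies the switch.

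*Some key is issued at level $t$.* Then $2^t<2N$, and we repeat the proof of Theorem 7.1 for this level.

The step from $\mathsf{Hyb}_0$ to $\mathsf{Hyb}_1$ uses selective security. The target identity $(t,c_g,1-p_{c_g})$ is chosen before setup, and its key appears in no table. All keys that do appear can be requested from the IBE challenger.

The final reduction $\mathcal B$ holds the IBE master secret key and simulates the other levels itself. It honestly deletes the spare keys of level $t$. If a certificate of another level is rejected, it outputs a uniform bit, which contributes zero to $\mathbb E[Y]$.

Each of the $\lambda+1$ switches is therefore indistinguishable. ∎

## 8 Pseudorandom Functions with Secure Key Leasing

**Theorem 8.1.** *If OWFs exist, then $q$-VRA secure PRF-SKL with classical revocation exists for every polynomial $q$. Inputs have $O(\lambda^2+\lambda\log q)$ bits. Leased keys, certificates and verification keys have the sizes in Theorem 7.1.*

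### 8.1 Construction

An input is a tuple $(c_g,s_g)_{g\in[\lambda]}$, where $c_g$ is a column of group $g$ and $s_g\in\{0,1\}^\lambda$.

$\mathsf{Setup}(1^\lambda,1^q)$: Run $\mathsf{Bias}$. For each column $c$, sample $\tilde s_c\gets\{0,1\}^\lambda$ and $(\mathsf{key}_{c,0},\mathsf{key}_{c,1})\gets\mathsf{TE.KG}(1^\lambda,\tilde s_c)$. Keep the biases and keys as $\mathsf{msk}$.

$\mathsf{KG}$: Run $\mathsf{Lease}$ with payloads $\mathsf{key}_{c,z}$.

$\mathsf{Eval}$: Output $\bigoplus_g\mathsf{TE.Eval}(\mathsf{key}_{c_g,0},s_g)$.

$\mathsf{LEval}$: For each $g$, read column $c_g$ with $G(z,\mathsf{key})=\mathsf{TE.Eval}(\mathsf{key},s_g)$. Output the XOR of the results.

**Evaluation correctness.** For a fixed input, every $s_g$ differs from $\tilde s_{c_g}$ except with probability $\lambda2^{-\lambda}$. Both payloads then give the same value in each reading.

**Security.**

*Proof of Theorem 8.1.* By Theorem 6.1, we need only prove basic security. Replacing the uniform challenge bit by the complement of the true value doubles the advantage, so we analyze that experiment.

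$\mathsf{Hyb}_0$: The challenge bit is the true value XORed with a uniform $\mathsf{coin}$.

$\mathsf{Hyb}_1$: For $g\in E$, the challenger evaluates with $\mathsf{key}_{c_g,p_{c_g}}$. This matters only if $s_g=\tilde s_{c_g}$ for some $g$, which has negligible probability.

$\mathsf{Hyb}_2$: For $g\in E$, the challenger sets $s_g=\tilde s_{c_g}$. In both hybrids, only one of the two keys of such a column is used. Choose the biases and challenge columns before setup. Differing point hiding, applied to one $g$ at a time, shows that $\mathbb E[Y]$ changes negligibly.

In $\mathsf{Hyb}_2$, the two keys of column $c_g$ disagree at $s_g$ for each $g\in E$. The challenge bit is therefore
$$\mathsf{val}\oplus\mathsf{par}\oplus\mathsf{coin},\qquad\text{where }\mathsf{val}=\bigoplus_g\mathsf{TE.Eval}(\mathsf{key}_{c_g,0},s_g).$$

An adversary for Theorem 5.1 generates all payloads and relays the keys and certificates. Given $(c_g)_g$ and $E$, it forms the input as in $\mathsf{Hyb}_2$. It sends $\mathsf{val}\oplus\beta$ for a uniform bit $\beta$, and outputs $\mathsf{coin}'\oplus\beta$. This simulates $\mathsf{Hyb}_2$ exactly, with $\mathsf{coin}=\beta\oplus\mathsf{par}$. Hence $|\mathbb E[Y]|$ is negligible. ∎

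## 9 Linear Growth Is Necessary for Two-Key Schemes

Call a PKE-SKL scheme a *two-key scheme with $n$ columns* if it has $n$ pairs of base keys and satisfies the following conditions.

- Given the lessor's randomness, each leased key is a pure state with classical data, and distinct keys are unentangled.
- From that data and any computational basis string in the state's support, one can efficiently compute a pair $(z_c,\mathsf{sk}_{c,z_c})$ for every column $c$.
- One base key from each column suffices to decrypt.
- Honest deletion always succeeds.

The schemes of Theorem 7.1 and [KMY25] have this form. The attack below is a noisy measurement of a sum, in the spirit of [AR19].

**Proposition 9.1.** *In a two-key scheme with $n$ columns, a coalition holding $q$ keys can keep the ability to decrypt while having all its certificates accepted, with probability at least $1-\pi^2n/(16q)-\mathrm{negl}(\lambda)$. In particular, security requires $n>q$.*

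*Proof.* Fix the lessor's randomness, and let $|\psi\rangle$ be the joint state of the keys. For a basis string $v$ in its support, let $w_c(v)$ be the number of keys with $z_c=1$.

The coalition measures with the diagonal operators
$$K_a=\prod_c\cos\Big(\frac{\pi w_c}{2q}-\frac{\pi a_c}2\Big),\qquad a\in\{0,1\}^n.$$
It does so by computing each $w_c$, rotating and measuring an ancilla, and uncomputing. This is efficient up to negligible error.

The outcome $a_c=1$ is impossible when $w_c=0$, and $a_c=0$ is impossible when $w_c=q$. So in every surviving basis string, some key contains $\mathsf{sk}_{c,a_c}$. The coalition copies these values out. They are the same in every surviving string, so this causes no further disturbance. It then deletes all keys honestly.

The state $|\psi\rangle$ is accepted with certainty. The acceptance probability after the attack is therefore at least
$$\sum_a|\langle\psi|K_a|\psi\rangle|^2=\mathop{\mathbb E}_{v,v'}\prod_c\cos\frac{\pi\,(w_c(v)-w_c(v'))}{2q},$$
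where $v$ and $v'$ are independent outcomes of measuring $|\psi\rangle$ in the computational basis.

Every factor lies in $[0,1]$, and $\cos x\ge1-x^2/2$. Each $w_c$ is a sum of $q$ independent bits, so $\mathbb E(w_c(v)-w_c(v'))^2\le q/2$. The expectation is thus at least
$$1-n\cdot\frac{\pi^2}{8q^2}\cdot\frac q2=1-\frac{\pi^2n}{16q}.$$
For $n\le q$, this exceeds $0.38$. ∎

The $\lambda^2(q+\lambda)$ columns of Theorem 7.1 are therefore optimal in this class, up to a factor polynomial in $\lambda$.

## References

[AKN+23] S. Agrawal, F. Kitagawa, R. Nishimaki, S. Yamada, T. Yamakawa. Public key encryption with secure key leasing. Eurocrypt 2023.

[AMVY21] S. Agrawal, M. Maitra, N. S. Vempati, S. Yamada. Functional encryption for Turing machines with dynamic bounded collusion from LWE. Crypto 2021.

[APV23] P. Ananth, A. Poremba, V. Vaikuntanathan. Revocable cryptography from learning with errors. TCC 2023.

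[AR19] S. Aaronson, G. Rothblum. Gentle measurement of quantum states and differential privacy. STOC 2019.

[BBCS91] C. Bennett, G. Brassard, C. Crépeau, M.-H. Skubiszewska. Practical quantum oblivious transfer. Crypto 1991.

[BN08] D. Boneh, M. Naor. Traitor tracing with constant size ciphertext. CCS 2008.

[BP08] O. Billet, D. H. Phan. Efficient traitor tracing from collusion secure codes. ICITS 2008.

[BSS21] A. Behera, O. Sattath, U. Shinar. Noise-tolerant quantum tokens for MAC. arXiv:2105.05016.

[CGK+25] A. Çakan, V. Goyal, F. Kitagawa, R. Nishimaki, T. Yamakawa. Multi-copy security in quantum cryptography and more. arXiv:2510.12626.

[DSS+15] C. Dwork, A. Smith, T. Steinke, J. Ullman, S. Vadhan. Robust traceability from trace amounts. FOCS 2015.

[GGLW22] R. Garg, R. Goyal, G. Lu, B. Waters. Dynamic collusion bounded functional encryption from identity-based encryption. Eurocrypt 2022.

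[HJO+16] B. Hemenway, Z. Jafargholi, R. Ostrovsky, A. Scafuro, D. Wichs. Adaptively secure garbled circuits from one-way functions. Crypto 2016.

[KKR26] Y. T. Kalai, D. Khurana, J. Raizes. The entire quantum computer on a classical leash. arXiv:2610.31775.

[KLYY25] F. Kitagawa, J. Liu, S. Yamada, T. Yamakawa. A unified approach to quantum key leasing with a classical lessor. arXiv:2510.08079.

[KMY25] F. Kitagawa, T. Morimae, T. Yamakawa. A simple framework for secure key leasing. Eurocrypt 2025. arXiv:2410.03413.

[KNP25a] F. Kitagawa, R. Nishimaki, N. Pappu. PKE and ABE with collusion-resistant secure key leasing. Crypto 2025. arXiv:2502.12491.

[KNP25b] F. Kitagawa, R. Nishimaki, N. Pappu. Collusion-resistant quantum secure key leasing beyond decryption. arXiv:2510.04754.

[KNSY26] F. Kitagawa, R. Nishimaki, Y. Shirakawa, T. Yamakawa. Trapdoor functions with secure key leasing and copy protection. arXiv:2609.08423.

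[KRS09] R. König, R. Renner, C. Schaffner. The operational meaning of min- and max-entropy. IEEE Transactions on Information Theory, 2009.

[Tar03] G. Tardos. Optimal probabilistic fingerprint codes. STOC 2003.

[TSSR11] M. Tomamichel, C. Schaffner, A. Smith, R. Renner. Leftover hashing against quantum side information. IEEE Transactions on Information Theory, 2011.

[Ver18] R. Vershynin. High-Dimensional Probability. Cambridge University Press, 2018.

[XT26] D. Xu, Y. Takeuchi. Error-tolerant secure key leasing for quantum decryption keys in public-key encryption. arXiv:2607.02989.
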